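\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newcommand{\sS}{\mathsf{S}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\pg}{\mathsf{p}^\gamma}
\newcommand{\qcap}{\mathsf{q}^{\mathrm{cap}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\head}[1]{\par\medskip\noindent\textsc{#1}}

\title{\textsc{Endogenous shareholding auctions,\\ two bidders at a time}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Mackenzie and Trudeau's characterizations of the {\it endogenous subsidy auctions} and the {\it endogenous shareholding auctions}. The price that a bidder faces is the median of the other bids and the marginal costs. A comparison of just two bidders then shows that his subsidy, and his price net of that subsidy, are both non-decreasing in the other bids. This one fact forces the subsidy to be a function of the price with slopes between zero and one. The proof is self-contained and keeps the full generality of the original theorems.
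\end{abstract}

\section{Introduction}

\subsection{Overview}

Auction prices are medians. A bidder who meets one rival in a second-price auction with reserve price $r$, for instance, has to beat the middle one of three numbers: the rival's bid, $r$, and $\infty$. In this article, we use the general form of this observation to simplify the theory of auctions that share their profit with the bidders.

That theory is due to \cite{MT2026}, henceforth MT. A monopolist produces identical objects at convex cost for consumers with unit demand. By earlier work, these are exactly the costs for which efficiency, strategy-proofness, and no-envy are compatible \citep{MT2023}. The main result of MT has two layers. The three axioms characterize the endogenous subsidy auctions (their Theorem~2), and adding voluntary participation characterizes the endogenous shareholding auctions (their Theorem~3). We prove both, including their conclusions about competitive equilibrium, with arbitrary tie-breaking and with marginal costs that may be negative, repeated, or infinite. We do not revisit MT's subsequent results on choosing an optimal auction from the class.

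The only previous proof that we know is MT's. Its hard step is the Invariance Lemma, according to which a consumer's subsidy depends on the other bids only through the price he faces. When that price is not a marginal cost, MT adapt an argument of \cite{Ohseto2006}. When it is, they sort the profiles into a two-dimensional grid of classes and link the classes by eight claims. The bounds on the slope of the subsidy come afterwards, from a separate argument. Our proof differs in three ways.

First, we read all prices from a single sorted list of bids and marginal costs (Price Lemma), which replaces the case analysis of how supply and demand cross. Pooling bids and asks in this way is standard for double auctions (\citealp{SW1989}; \citealp{RSW1994}; see \citealp{JNPP2022} on ties), and the resulting price is a generalized median in the sense of \cite{Moulin1980}.

Second, and most importantly, we prove monotonicity instead of invariance (Monotonicity Lemma). Monotonicity can be checked one coordinate at a time, so the problem reduces to two consumers and one function of a real variable. It does not matter whether the price is a marginal cost, and invariance and the slope bounds follow together (Theorem~1). Using no-envy to restrict the free term in a Groves payment is a familiar method (\citealp{Papai2003}; \citealp{Ohseto2006}; \citealp{FW2011}). Our individual envy comparisons, and the device of moving bids to the price, also have counterparts in MT. The contribution here is the reduction that lets so few of them suffice.

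Finally, we obtain the participation result from one monotone formula for profit (Theorem~2), without MT's Ceiling Lemma. This part streamlines their argument: the test profiles are theirs, as is the common budget set that supports the equilibrium.

\section{Description of the auctions}

Suppose there are three consumers, the marginal costs are $0$, $6$, and $12$, and the bids are $14$, $10$, and $7$. Sorting all six numbers gives
\[
0,\quad 6,\quad \mathbf{7},\quad \mathbf{10},\quad 12,\quad 14.
\]
The two bids in the upper half win. Deleting a winning bid leaves a list with median $7$, and deleting the losing bid leaves a list with median $10$. These are the prices that the respective consumers face.

An endogenous subsidy auction also pays each consumer a subsidy $\varsigma(p)$ that depends on his price $p$. With $\varsigma(p)=\max\{p-6,0\}$, each winner pays $7-1=6$ on net and the loser receives $4$. The same outcome arises if objects sell for $10$ and each consumer owns $\frac27$ of the resulting profit of $14$.

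\section{Model}

The model and its terminology are those of MT.

\subsection{Monopolist environments}

\head{Definition:} An {\it environment} consists of a set $N$ of $n\geq1$ consumers and a {\it supply curve} $\sS(1)\leq\sS(2)\leq\cdots$ of marginal costs in $\R\cup\{\infty\}$. We put $\sS(0)\equiv-\infty$. Producing $q$ objects costs $\sC(q)\equiv\sum_{k=1}^q\sS(k)$, and the {\it capacity} $\qcap$ is the largest $q\leq n$ with $\sC(q)<\infty$.

An {\it outcome} $(t,W)$ specifies transfers $t\in\R^N$ and a set of {\it winners} $W\subseteq N$ with $|W|\leq\qcap$; the other consumers are {\it losers}. Consumer $i$ has a private valuation $v_i\in\R$. His {\it bundle} is $(t_i,1)$ if he wins and $(t_i,0)$ if he loses, with utility $v_i+t_i$ and $t_i$ respectively. The monopolist's payoff is $-\sum_{i\in N}t_i-\sC(|W|)$, and the {\it total surplus} is $\sum_{i\in W}v_i-\sC(|W|)$.

\subsection{Mechanisms and axioms}

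\head{Definition:} A {\it mechanism} assigns an outcome $(\tau(v),\alpha(v))$ to each profile $v\in\R^N$ of reported valuations, or {\it bids}. Let $\alpha_i(v)\in\{0,1\}$ indicate whether $i$ wins, and write $u_i(v)\equiv v_i\alpha_i(v)+\tau_i(v)$. The axioms require the following at every $v$:
\begin{itemize}
\item {\it efficiency}: $\alpha(v)$ maximizes total surplus;
\item {\it strategy-proofness}: $u_i(v)\geq v_i\alpha_i(v_i',v_{-i})+\tau_i(v_i',v_{-i})$ for all $i\in N$ and $v_i'\in\R$;
\item {\it no-envy}: $u_i(v)\geq v_i\alpha_j(v)+\tau_j(v)$ for all $i,j\in N$; and
\item {\it voluntary participation}: each $u_i(v)$ and the monopolist's payoff are non-negative.
\end{itemize}

\section{Preliminary lemmas}

Both lemmas in this section are known in substance, and Appendix~A proves them from scratch. In all of our lemmas we assume $\sS(1)<\infty$. The theorems also cover the trivial case $\sS(1)=\infty$.

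\subsection{Complete information}

We begin with the two notions of equilibrium that appear in the theorems.

\head{Definition:} The {\it budget set} with subsidy $s\in\R$ and price $p\in\R$ is $\{(s,0),(s-p,1)\}$; for $p=\infty$ it is $\{(s,0)\}$. An outcome with $q$ winners is an {\it equal subsidy equilibrium supported by $(s,p)$} if (i)~every consumer gets a bundle that is best for him in this budget set, and (ii)~$q$ maximizes $pq'-\sC(q')$ over all quantities $q'\geq0$ of finite cost, which for $p=\infty$ means that $q$ is the largest of them. It is an {\it equal shareholding equilibrium} if, in addition, either $q=s=0$, or $q>0$ and $s=\theta\,[pq-\sC(q)]$ for some $\theta\in[0,\frac1n]$.

\head{Definition:} The {\it Groves price} $\pg(v_{-i})$ faced by consumer $i$ is the median of the $2n-1$ numbers $(v_j)_{j\neq i},\sS(1),\dots,\sS(n)$.\footnote{MT write the Groves price, and the transfers in Section~5.1, with different formulas. The remark at the end of Appendix~A checks that the definitions agree.} Let $\PP\equiv[\sS(1),\sS(n)]\cap\R$ if $\sS(1)<\infty$, and let $\PP\equiv\{\infty\}$ otherwise.

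\medskip
Every Groves price lies in $\PP$: a majority of the $2n-1$ numbers lie in $[\sS(1),\sS(n)]$, and a majority are finite if $\sS(1)<\infty$. If all peers of $i$ bid the same real number $p\in\PP$, then $i$ faces price $p$, because $\sS(1)\leq p\leq\sS(n)$.

\head{Price Lemma:} Let $W$ maximize total surplus at $v$, and let $q\equiv|W|$. Define
\[
\ell\equiv\max\big(\{v_i\}_{i\notin W}\cup\{\sS(k)\}_{1\leq k\leq q}\big),\qquad
h\equiv\min\big(\{v_i\}_{i\in W}\cup\{\sS(k)\}_{q<k\leq n}\big).
\]
Then $\ell$ and $h$ are finite, $\ell\leq h$, every winner faces Groves price $\ell$, and every loser faces Groves price $h$. In particular, a consumer wins if he bids above his Groves price and loses if he bids below it.

\subsection{Incomplete information}

The next lemma is the elementary special case of the theorem of \cite{Holmstrom1979} that this model requires. We write $z^+$ for $\max\{z,0\}$.

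\head{Groves Lemma:} An efficient mechanism is strategy-proof if and only if each consumer $i$ has a {\it subsidy function} $\sigma_i:\R^{N\setminus\{i\}}\to\R$ with $\tau_i(v)=\sigma_i(v_{-i})-\alpha_i(v)\,\pg(v_{-i})$ for all $v$. Utilities are then given by
\begin{equation}\label{utility}
u_i(v)=\sigma_i(v_{-i})+\big(v_i-\pg(v_{-i})\big)^+.
\end{equation}

\section{Main results}

The results of Section~5.1 are proved in Appendix~B, and that of Section~5.2 in Appendix~C.

\subsection{Endogenous subsidy auctions}

By the Groves Lemma, consumer $i$ receives $\sigma_i$ if he loses and pays $\pg-\sigma_i$ if he wins. Our key lemma says that higher peer bids cannot lower either amount.

\head{Monotonicity Lemma:} If a mechanism is efficient, strategy-proof, and envy-free, then for each $i\in N$, both $\sigma_i$ and $\pg-\sigma_i$ are non-decreasing in each peer's bid.

\head{Definition:} A {\it subsidy curve} is a function $\varsigma:\PP\to\R$ with $0\leq\varsigma(p')-\varsigma(p)\leq p'-p$ whenever $p<p'$. An efficient mechanism is an {\it endogenous subsidy auction} if there is a subsidy curve $\varsigma$ such that, at every profile, a consumer who faces Groves price $p$ has transfer $\varsigma(p)-p$ if he wins and $\varsigma(p)$ if he loses.

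\head{Theorem 1} (MT, Theorem 2)\textsc{:} In every environment, the efficient, strategy-proof, and envy-free mechanisms are exactly the endogenous subsidy auctions. Every outcome that such an auction selects is an equal subsidy equilibrium.

\subsection{Endogenous shareholding auctions}

Voluntary participation limits the subsidies to what the monopolist can afford.

\head{Definition:} A subsidy curve $\varsigma$ is {\it funded} if\footnote{MT divide the two inequalities by $n$ and call the resulting right-hand side the average profit at $\sS(q)$.}
\begin{itemize}
\item[{$[\mathcal F_1]$}] $\varsigma(\sS(1))=0$;
\item[{$[\mathcal F_2]$}] $q\,\varsigma(\sS(q))+(n-q)\,\varsigma(\sS(q+1))\leq q\,\sS(q)-\sC(q)$ whenever $1\leq q<\qcap$; and
\item[{$[\mathcal F_3]$}] $q\,\varsigma(\sS(q))+(n-q)\,\varsigma(p)\leq q\,\sS(q)-\sC(q)$ whenever $1\leq q=\qcap<n$ and $\sS(q)<p<\infty$.
\end{itemize}
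An {\it endogenous shareholding auction} is an endogenous subsidy auction whose curve is funded.

\head{Theorem 2} (MT, Theorem 3)\textsc{:} In every environment, the efficient, strategy-proof, and envy-free mechanisms that satisfy voluntary participation are exactly the endogenous shareholding auctions. Every outcome that such an auction selects is an equal shareholding equilibrium.

\section{Proof sketch}

Freeze all bids but two. The price faced by either remaining consumer is then his rival's bid, truncated to a fixed interval $[a,b]$, and his subsidy is a function $f$ of his rival's bid. If both bid below $a$, both lose, so $f$ is constant there. If both bid above $b$, both win, so $f$ is constant there too. In between, the higher bid wins, and no-envy keeps the slope of $f$ in $[0,1]$.

The only delicate bids are $a$ and $b$, where ties can be broken arbitrarily. This freedom is what makes prices equal to marginal costs troublesome in MT. We avoid it by working with utilities, which do not depend on how ties are broken. No-envy gives nearby utilities to nearby bids, so $f$ is continuous and the three pieces join up. This is the Monotonicity Lemma. Invariance follows because two non-decreasing functions must both stay constant along any increase of the bids that leaves their sum unchanged.

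\section*{Appendix A: Proofs for Section 4}

\head{Proof of Price Lemma:} Split the $2n$ numbers $(v_i)_{i\in N},\sS(1),\dots,\sS(n)$ into two lists of length $n$. The {\it low list} holds the losers' bids and $\sS(1),\dots,\sS(q)$. The {\it high list} holds the winners' bids and $\sS(q+1),\dots,\sS(n)$.

No low entry exceeds a high entry. Indeed, the marginal costs are in order, and total surplus could be raised by a swap if a loser outbid a winner, by adding a loser who bid more than $\sS(q+1)$, or by dropping a winner who bid less than $\sS(q)$. Hence $\ell$ and $h$ are the $n$th and $(n+1)$th smallest of the $2n$ numbers. At least $n+1$ of those numbers are finite, so $\ell$ and $h$ are finite. Deleting a high entry leaves median $\ell$, and deleting a low entry leaves median $h$. Thus a winner has $v_i\geq h\geq\ell=\pg(v_{-i})$ and a loser has $v_i\leq\ell\leq h=\pg(v_{-i})$.~$\blacksquare$

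\head{Proof of Groves Lemma:} Fix $i$ and $v_{-i}$, and let $p\equiv\pg(v_{-i})$. By the Price Lemma, bids above $p$ win and bids below $p$ lose. Under strategy-proofness, all losing bids yield one transfer $s$ and all winning bids yield one transfer $t$. Moreover, $x+t\geq s$ for all $x>p$ and $x+t\leq s$ for all $x<p$. Hence $t=s-p$, and we set $\sigma_i(v_{-i})\equiv s$. Conversely, if transfers have this form, then every bid yields $(s,0)$ or $(s-p,1)$, and the truthful bid yields a best one of the two. This gives strategy-proofness and \eqref{utility}.~$\blacksquare$

\head{Remark:} We check that our two formulas agree with MT's. Nothing below depends on this.

For the price, let $\sD(1)\geq\dots\geq\sD(n-1)$ be the peers' bids, with $\sD(0)\equiv\infty$ and $\sD(n)\equiv-\infty$, and let $k$ be the largest index with $\sD(k)\geq\sS(k)$. MT's Groves price is $\min\{\sD(k),\sS(k+1)\}$. Since $\sD(k)\geq\sS(k)$ and $\sS(k+1)>\sD(k+1)$, the numbers $\sD(1),\dots,\sD(k),\sS(k+1),\dots,\sS(n)$ are the $n$ largest of the $2n-1$. Their minimum is therefore the median.

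For the transfers, let $A$ and $B$ be the greatest total surplus when $i$ wins and when he loses, respectively. MT's transfer is $\max\{A,B\}-\alpha_i(v)v_i-B+\varsigma(p)$, where $p=\pg(v_{-i})$. For a loser this is $\varsigma(p)$. If $\sS(1)<\infty$, then $A-B=v_i-c$ for some $c$ that does not depend on $v_i$. Efficiency makes $i$ win above $c$ and lose below $c$, so $c=p$ by the Price Lemma. A winner's transfer is therefore $\varsigma(p)-p$.

\section*{Appendix B: Proofs for Section 5.1}

The two no-envy conditions for consumers $i$ and $j$ can be written as $(v_j-v_i)\alpha_i(v)\leq u_j(v)-u_i(v)\leq(v_j-v_i)\alpha_j(v)$. In an envy-free mechanism, therefore,
\begin{equation}\label{envy}
v_i\leq v_j\quad\text{implies}\quad 0\leq u_j(v)-u_i(v)\leq v_j-v_i.
\end{equation}

\head{Proof of Monotonicity Lemma:} Take distinct consumers $i$ and $j$, and fix the other $n-2$ bids. Let $a\leq b$ be the two middle entries of the sorted list of those bids and $\sS(1),\dots,\sS(n)$. Here $a$ is finite, while $b$ may be infinite. When either of the two consumers bids $x$, the other faces the Groves price
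\[
g(x)\equiv\operatorname{median}(a,x,b).
\]
If both bid $x$, then they have the same price and, by \eqref{envy}, the same utility. By \eqref{utility} they have the same subsidy, which we call $f(x)$. Since a consumer's subsidy does not depend on his own bid, each of them has subsidy $f(x)$ whenever the other bids $x$. So when $i$ bids $x$ and $j$ bids $y>x$,
\[
u_i=f(y)+(x-g(y))^+\qquad\text{and}\qquad u_j=f(x)+(y-g(x))^+.
\]
The left-hand sides differ by at most $y-x$, by \eqref{envy}. The two positive parts differ by at most $2(y-x)$, because $g$ is $1$-Lipschitz. Hence $|f(y)-f(x)|\leq3(y-x)$, and $f$ is continuous. Now consider three positions for the pair $x<y$.
\begin{itemize}
\item If $x<y<a$, then both face price $a$ and lose. No-envy equates their transfers, so $f(x)=f(y)$.
\item If $b<x<y$, then both face price $b$ and win. No-envy equates their transfers, so $f(x)=f(y)$.
\item If $a\leq x<y\leq b$, then $u_i=f(y)$ and $u_j=f(x)+y-x$, so \eqref{envy} gives $0\leq f(y)-f(x)\leq y-x$.
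\end{itemize}
In each position, $0\leq f(y)-f(x)\leq g(y)-g(x)$. Thus $f$ and $g-f$ are non-decreasing below $a$, between $a$ and $b$, and above $b$. Being continuous, they are non-decreasing on $\R$. These two functions are $\sigma_i$ and $\pg-\sigma_i$, viewed as functions of the bid of $j$.~$\blacksquare$

\head{Proof of Theorem 1:} Suppose first that $\sS(1)=\infty$, so that nobody ever wins. No-envy then says that all consumers get the same transfer, and strategy-proofness says that no consumer can change his own. Changing bids one at a time, we see that the two hold together exactly when the common transfer is a constant $s$. This is the endogenous subsidy auction with $\varsigma(\infty)=s$, and $(s,\infty)$ supports its outcome. From now on, let $\sS(1)<\infty$.

\head{[$\Rightarrow$]} Assume the three axioms. If every consumer bids $p\in\PP$, then every consumer faces price $p$, so by \eqref{utility} and \eqref{envy} the number
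\[
\varsigma(p)\equiv\sigma_i(p,\dots,p)
\]
does not depend on $i$. By the Monotonicity Lemma, $\varsigma(p)$ and $p-\varsigma(p)$ are non-decreasing in $p$. Hence $\varsigma$ is a subsidy curve.

Now take any $i$ and $v_{-i}$, let $p\equiv\pg(v_{-i})$, and let $w\equiv(\min\{v_j,p\})_{j\neq i}$. Moving entries of a list to its median does not change the median, so $v_{-i}$, $w$, and $(p,\dots,p)$ all have Groves price $p$. When the bids rise from $w$ to either of the other two profiles, neither $\sigma_i$ nor $\pg-\sigma_i$ falls, and their sum is unchanged. So neither changes, and
\[
\sigma_i(v_{-i})=\sigma_i(w)=\sigma_i(p,\dots,p)=\varsigma(p).
\]
By the Groves Lemma, the mechanism is an endogenous subsidy auction with curve $\varsigma$.

\head{[$\Leftarrow$]} An endogenous subsidy auction is efficient by definition and strategy-proof by the Groves Lemma. It remains to show that it selects equal subsidy equilibria, since consumers who choose from a common budget set do not envy each other.

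Extend its curve $\varsigma$ to $\R$ by the value $\varsigma(\sS(1))$ below $\sS(1)$ and, if $\sS(n)$ is finite, by the value $\varsigma(\sS(n))$ above $\sS(n)$. The slope bounds still hold. Fix $v$, take $q$, $\ell$, and $h$ from the Price Lemma for $W=\alpha(v)$, and put
\begin{equation}\label{support}
s\equiv\varsigma(h),\qquad p\equiv\ell+\varsigma(h)-\varsigma(\ell).
\end{equation}
The slope bounds give $\ell\leq p\leq h$. Each loser has $v_i\leq\ell\leq p$ and transfer $s$. Each winner has $v_i\geq h\geq p$ and transfer $\varsigma(\ell)-\ell=s-p$. So every consumer gets a best bundle in the budget set for $(s,p)$.

For the monopolist, we have $p\geq\ell\geq\sS(q)$. If $q<n$, then $p\leq h\leq\sS(q+1)$. If $q=n$, then $\ell=\sS(n)$, so $\varsigma(h)=\varsigma(\ell)$ and $p=\sS(n)\leq\sS(n+1)$. In both cases $\sS(q)\leq p\leq\sS(q+1)$, so $q$ maximizes profit at price $p$.~$\blacksquare$

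\section*{Appendix C: Proofs for Section 5.2}

\head{Proof of Theorem 2:} By Theorem~1, it suffices to take an endogenous subsidy auction with curve $\varsigma$, show that it is voluntary if and only if $\varsigma$ is funded, and check the equilibrium claim. If $\sS(1)=\infty$, then each consumer gets $\varsigma(\infty)$ and the monopolist gets $-n\varsigma(\infty)$. Both conditions then say that $\varsigma(\infty)=0$, in which case the equilibrium has $q=s=0$.

Let $\sS(1)<\infty$, and extend $\varsigma$ to $\R$ as in Appendix~B. For $0\leq q\leq\qcap$ and real $x$ and $y$, define
\[
\Pi_q(x,y)\equiv q\,[x-\varsigma(x)]-(n-q)\,\varsigma(y)-\sC(q).
\]
This is non-decreasing in $x$ and non-increasing in $y$. In the notation of the Price Lemma, the monopolist's payoff is $\Pi_q(\ell,h)$. The inequalities in $[\mathcal F_2]$ and $[\mathcal F_3]$ read $\Pi_q(\sS(q),\sS(q+1))\geq0$ and $\Pi_q(\sS(q),p)\geq0$.

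\head{[$\Rightarrow$]} Assume voluntary participation. If all bids are below $\sS(1)$, then nobody wins, each consumer gets $\varsigma(\sS(1))$, and the monopolist gets $-n\varsigma(\sS(1))$. This gives $[\mathcal F_1]$.

Next let $1\leq q<n$ and $\sS(q)<p<\infty$. Let $q$ consumers bid $p$, and let the rest bid below $\sS(1)$. Exactly the former win, so $\ell=\sS(q)$ and $h=\min\{p,\sS(q+1)\}$. Hence
\[
\Pi_q\big(\sS(q),\min\{p,\sS(q+1)\}\big)\geq0.
\]
For $q<\qcap$, taking $p>\sS(q+1)$ gives $[\mathcal F_2]$. For $q=\qcap$, we have $\sS(q+1)=\infty$, which gives $[\mathcal F_3]$.

\head{[$\Leftarrow$]} Assume that $\varsigma$ is funded. Then $\varsigma\geq0$ by $[\mathcal F_1]$, so consumers have non-negative utility by \eqref{utility}. For the monopolist, we claim that for real $x$ and $y$,
\begin{equation}\label{profit}
\Pi_q(x,y)\geq0\quad\text{whenever}\quad 0\leq q<n\ \text{ and }\ \sS(q)\leq x\leq y\leq\sS(q+1).
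\end{equation}
For $q=0$, we have $\Pi_0(x,y)=-n\varsigma(\sS(1))=0$. For $q\geq1$, we have $\Pi_q(x,y)\geq\Pi_q(\sS(q),z)\geq0$, using $[\mathcal F_2]$ with $z=\sS(q+1)$ if $q<\qcap$ and $[\mathcal F_3]$ with $z=y+1$ if $q=\qcap$. This proves the claim.

At a profile with $q<n$ winners, \eqref{profit} applies directly to $(\ell,h)$. At a profile with $n$ winners, $\ell=\sS(n)$. Since $\sC(n)=\sC(n-1)+\sS(n)$, the monopolist's payoff is then $\Pi_n(\sS(n),h)=\Pi_{n-1}(\sS(n),\sS(n))$, which is again non-negative by \eqref{profit}.

\head{Conclusion.} In the equilibrium \eqref{support}, the subsidy is $s=\varsigma(h)\geq0$ and the monopolist's payoff is $pq-\sC(q)-ns\geq0$. Therefore $0\leq s\leq\frac1n[pq-\sC(q)]$. It follows that $s=\theta\,[pq-\sC(q)]$ for some $\theta\in[0,\frac1n]$, and that $s=0$ if $q=0$. The outcome is an equal shareholding equilibrium.~$\blacksquare$

\end{document}
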